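\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dist}{\operatorname{dist}}

\title[Local maximal operators]{Local maximal operators: the sharp range of smoothness and dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local maximal operator, fractional Sobolev space, dimension-free estimate, Hardy inequality}
\subjclass[2020]{42B25, 46E35}

\begin{document}

\begin{abstract}
Let $G\subsetneq\R^n$ be any open set and let $1<p<\infty$. We show that the local maximal operator $M_G$ is bounded on the nonnegative functions of $W^{s,p}(G)$ exactly when $s<1+1/p$. For $0<s<1$ the bound is independent of the dimension. As an application, $M_Gf-f$ has zero boundary values and satisfies a Hardy inequality throughout this range, with no assumption on $\partial G$.
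\end{abstract}

\maketitle

\section{Introduction}

Given an open set $\emptyset\ne G\subsetneq\R^n$, put $\delta(x)=\dist(x,\partial G)$. The local Hardy--Littlewood maximal function of $f\in L^1_{\rm loc}(G)$ is
\[
M_Gf(x)=\sup_{0<r<\delta(x)}\fint_{B(x,r)}|f(y)|\,dy,\qquad x\in G.
\]
Following Kinnunen's theorem on $\R^n$ \cite{K}, Kinnunen and Lindqvist \cite{KL} proved that $M_G$ is bounded on $W^{1,p}(G)$ for $1<p<\infty$. Smoothness $0<s<1$ was treated by Korry \cite{Ko} on $\R^n$ and by Luiro \cite{Lu} for trace spaces. Luiro and V\"ah\"akangas \cite{LV} then proved boundedness on the intrinsic space $W^{s,p}(G)$ of an arbitrary open set, with a constant $C(n,p,s)$; see also \cite{LV2}. On $\R^n$, the question of Haj\l asz and Onninen \cite{HO} about $s=p=1$ has recently been answered in \cite{OA} and \cite{Lo}.

Two questions are left open by \cite{LV}. How much smoothness can $M_G$ preserve? And must the constant depend on the dimension? A new difficulty appears when $s>1$. The radii are limited by $\delta$, and $\nabla\delta$ may jump across a very complicated set. Nevertheless, the answer to the first question is the same for all open sets.

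\begin{theorem}\label{t.sharp}
Let $\emptyset\ne G\subsetneq\R^n$ be open, $1<p<\infty$ and $0<\sigma<1$.
\begin{itemize}
\item[(a)] Suppose $\sigma<1/p$. For every nonnegative $f\in W^{1+\sigma,p}(G)$, the function $M_Gf-f$, extended by zero, belongs to $W^{1+\sigma,p}(\R^n)$, and
\begin{equation}\label{e.main}
|\nabla(M_Gf-f)|_{W^{\sigma,p}(\R^n)}\le C(n,p,\sigma)\,|\nabla f|_{W^{\sigma,p}(G)}.
\end{equation}
In particular, $\|M_Gf\|_{W^{1+\sigma,p}(G)}\le C(n,p,\sigma)\|f\|_{W^{1+\sigma,p}(G)}$.
\item[(b)] Suppose $\sigma\ge1/p$. There is a nonnegative $f\in C_c^\infty(G)$ such that $M_Gf\notin W^{1+\sigma,p}_{\rm loc}(G)$.
\end{itemize}
\end{theorem}

In \eqref{e.main} the function $f$ need not have an extension to $\R^n$. The threshold $1+1/p$ is the one found by Bourdaud and Meyer \cite{BM} and by Oswald \cite{Os} for the map $f\mapsto|f|$. By their theorem, $M_G$ is bounded on all of $W^{1+\sigma,p}(G)$, $\sigma<1/p$, when $G$ is a bounded Lipschitz domain. For general $G$ the sign condition cannot be dropped; see Remark \ref{r.sign}.

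The second question is answered by the next theorem.

\begin{theorem}\label{t.free}
Let $1<p<\infty$. There is a constant $C(p)$ with the following property. For every $n\ge1$, every open set $\emptyset\ne G\subsetneq\R^n$, every $0<s<1$ and every $f\in L^p(G)$,
\[
|M_Gf|^p_{W^{s,p}(G)}+\big|\chi_G(M_Gf-|f|)\big|^p_{W^{s,p}(\R^n)}\le\frac{C(p)}{s}\,|f|^p_{W^{s,p}(G)}.
\]
\end{theorem}

Theorem \ref{t.sharp} rests on a pointwise lower bound for the second differences of $M_Gf$, Proposition \ref{p.second}. No matching upper bound is needed, because below the threshold the negative part of a second difference controls its positive part in norm (Lemma \ref{l.onesided}). The jumps of $\nabla\delta$ are handled by the semiconcavity of $\delta$, and they lead to the same threshold. For Theorem \ref{t.free} we separate a change of centre from a change of radius. The latter is estimated on random subspaces of bounded dimension, a device due to Stein \cite{S83}. Bounding differences of $M_Gf$ by maximal functions of differences of $f$ is the approach of \cite{Lu,LV}.

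In Theorem \ref{t.boundary} we apply these results to show that $f$ and $M_Gf$ have the same boundary values. For $s=1$ this is due to Kinnunen and Lindqvist \cite{KL}.

This paper falls short of the best known remaining problem in the subject, which asks whether the centred maximal operator on the line never increases variation \cite{Ku,BW,CW}. Our arguments need $p>1$ and do not give sharp constants, so they do not bear on that problem. We also do not determine how the constant in \eqref{e.main} depends on $n$.

Section \ref{s.notation} collects notation and two lemmas on second differences. Theorems \ref{t.sharp} and \ref{t.free} are proved in Sections \ref{s.sharp} and \ref{s.free}, and Section \ref{s.boundary} contains the application.

\section{Notation and preliminaries}\label{s.notation}

\subsection*{Notation}
We write $B=B(0,1)$, $\alpha_n$ for the area of the unit sphere $S^{n-1}$, and $\|\cdot\|_p$ for the norm of $L^p(\R^n)$. The positive and negative parts of $a$ are $a_+$ and $a_-$, and
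\[
\Delta_v^2u(x)=u(x+v)-2u(x)+u(x-v).
\]
For $0<\sigma<1$ and a scalar or vector valued function $F$, let
\[
|F|^p_{W^{\sigma,p}(G)}=\int_G\int_G\frac{|F(x)-F(y)|^p}{|x-y|^{n+\sigma p}}\,dy\,dx.
\]
The spaces $W^{\sigma,p}(G)$ and $W^{1+\sigma,p}(G)$ carry the norms $\|f\|_{L^p(G)}+|f|_{W^{\sigma,p}(G)}$ and $\|f\|_{W^{1,p}(G)}+|\nabla f|_{W^{\sigma,p}(G)}$. We use the classical inequality
\begin{equation}\label{e.besov}
|\nabla u|^p_{W^{\sigma,p}(\R^n)}\le C(n,p,\sigma)\int_{\R^n}\frac{\|\Delta_v^2u\|_p^p}{|v|^{n+(1+\sigma)p}}\,dv,\qquad u\in W^{1,p}(\R^n).
\end{equation}
It is found in \cite[V.5]{S70} with an extra term $\|u\|_p^p$, which is removed by dilation.

\subsection*{Maximal operators}
Let $A_rf(x)=\fint_Bf(x+r\omega)\,d\omega$ for $r\ge0$, and let $M$ be the centred maximal operator on $\R^n$. We need two theorems of Stein. The spherical maximal operator on $\R^k$ is bounded on $L^p$ if $k\ge3$ and $p>k/(k-1)$ \cite{S76}. The norm of $M$ on $L^p(\R^n)$ is at most $C(p)$ for all $n$ and $1<p<\infty$ \cite{S83}. By \cite{KL}, $M_G$ is bounded on $W^{1,p}(G)$ with a constant independent of $G$.

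\subsection*{Whitney balls}
Take a maximal disjoint family of balls $B(x_i,\delta(x_i)/500)$ with $x_i\in G$. Put $\rho_i=\delta(x_i)/100$ and $B_i=B(x_i,\rho_i)$. The balls $B_i$ cover $G$, the balls $4B_i$ overlap at most $C(n)$ times, and $96\rho_i\le\delta\le104\rho_i$ on $4B_i$. Fix nonnegative $\theta_i\in C_c^\infty(2B_i)$ with
\[
\sum_i\theta_i=\chi_G,\qquad \rho_i|\nabla\theta_i|+\rho_i^2|\nabla^2\theta_i|\le C(n).
\]
If $F_i$ vanishes outside $2B_i$, then at most $C(n)$ of the differences $F_i(x)-F_i(y)$ are nonzero for given $x,y$. Hence, for any set $J$ of indices,
\begin{equation}\label{e.glue}
\Big|\sum_{i\in J}F_i\Big|^p_{W^{\sigma,p}(\R^n)}\le C(n,p)\sum_{i\in J}|F_i|^p_{W^{\sigma,p}(\R^n)}.
\end{equation}
The same inequality holds for $L^p$-norms.

\subsection*{Second differences}

\begin{lemma}\label{l.onesided}
Let $1<p<\infty$, $0<s<1+1/p$ and $u\in L^p(\R^n)$. Then
\[
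\int_{\R^n}\frac{\|\Delta_v^2u\|_p^p}{|v|^{n+sp}}\,dv\le C(p,s)\int_{\R^n}\frac{\|(\Delta_v^2u)_-\|_p^p}{|v|^{n+sp}}\,dv.
\]
\end{lemma}

\begin{proof}
Let $a(v)=\|(\Delta_v^2u)_+\|_p$ and $b(v)=\|(\Delta_v^2u)_-\|_p$. For every integer $m\ge1$,
\[
\Delta^2_{mv}u(x)=\sum_{|j|<m}(m-|j|)\,\Delta_v^2u(x+jv).
\]
Move the negative parts of the summands to the left and take $L^p$-norms. The $p$th power of a sum of nonnegative terms is at least the sum of their $p$th powers, and $\sum_{|j|<m}(m-|j|)^p\ge m^{p+1}/(p+1)$. Therefore
\[
(p+1)^{-1/p}m^{1+1/p}a(v)\le a(mv)+m^2b(v).
\]
Let $X_\varepsilon$ be the norm of $a$ in $L^p(\{|v|>\varepsilon\},|v|^{-n-sp}dv)$. It is finite because $a\le4\|u\|_p$. Let $Y$ be the norm of $b$ in $L^p(\R^n,|v|^{-n-sp}dv)$. Since $X_{m\varepsilon}\le X_\varepsilon$, a change of variables gives
\[
(p+1)^{-1/p}m^{1+1/p}X_\varepsilon\le m^sX_\varepsilon+m^2Y.
\]
Choose $m=m(p,s)$ so large that the first term on the right can be absorbed, and let $\varepsilon\to0$.
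\end{proof}

\begin{lemma}\label{l.distance}
If $h=|v|\le\rho_i$, then $\int_{2B_i}|\Delta_v^2\delta|^p\,dx\le C(n,p)\,h^{p+1}\rho_i^{n-1}$.
\end{lemma}

\begin{proof}
Let $x\in2B_i$ and let $z\in\partial G$ be nearest to $x$. The parallelogram law gives
\[
\delta(x+v)+\delta(x-v)\le|x+v-z|+|x-v-z|\le2\sqrt{\delta(x)^2+h^2},
\]
so $\Delta_v^2\delta(x)\le h^2/\delta(x)$. The integral of $\Delta^2_v\delta$ over $2B_i$ is the difference of the integrals of $\delta(\cdot+v)-\delta$ over $2B_i$ and over $2B_i-v$. It is therefore at most $Ch^2\rho_i^{n-1}$ in absolute value. Writing $|t|=2t_+-t$, we get $\int_{2B_i}|\Delta_v^2\delta|\le Ch^2\rho_i^{n-1}$. Finally, $|\Delta_v^2\delta|\le2h$ on $2B_i$.
\end{proof}

\section{The proof of Theorem \ref{t.sharp}}\label{s.sharp}

In this section constants depend only on $n,p,\sigma$, except in the proof of part (b). Fix a nonnegative $f\in W^{1+\sigma,p}(G)$, and write $g=M_Gf$, $w=g-f$ and $N=|\nabla f|_{W^{\sigma,p}(G)}$. For $x\in G$, put
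\begin{align*}
D(x)&=\bigg(\int_G\frac{|\nabla f(x)-\nabla f(y)|^p}{|x-y|^{n+\sigma p}}\,dy\bigg)^{1/p},\\
\Theta(x)&=\inf_{c\in\R^n}\fint_{B(x,\delta(x))}|\nabla f(y)-c|\,dy.
\end{align*}
Thus $\|D\|_{L^p(G)}=N$. For $h>0$ and $y,z\in\R^n$, define
\begin{align*}
\phi_h(y)&=\frac{\chi_G(y)}{h^n}\int_{G\cap B(y,12h)}|\nabla f(y)-\nabla f(y')|\,dy',\\
\Psi_h(z)&=\frac1h\int_{B(z,6h)}\frac{\phi_h(y)}{|z-y|^{n-1}}\,dy.
\end{align*}
The inequalities of Young and H\"older give
\[
\|\Psi_h\|_p^p\le Ch^{-n}\int_G\int_{G\cap B(y,12h)}|\nabla f(y)-\nabla f(y')|^p\,dy'\,dy.
\]
By the maximal theorem and Fubini's theorem, it follows that
\begin{equation}\label{e.psi}
\int_0^\infty\|M\Psi_h\|_p^p\,\frac{dh}{h^{1+\sigma p}}\le CN^p.
\end{equation}
The two estimates behind the theorem are the following.

\begin{proposition}\label{p.second}
Let $v\in\R^n$ and $h=|v|>0$. For almost every $x\in G$ with $\delta(x)\ge16h$,
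\[
(\Delta_v^2w(x))_-\le Ch\sum_{j=-1}^1M\Psi_h(x+jv)+C\,\Theta(x)\,|\Delta_v^2\delta(x)|.
\]
\end{proposition}

\begin{lemma}\label{l.hardy}
Almost everywhere in $G$,
\[
0\le w\le C\delta^{1+\sigma}D,\qquad|\nabla w|\le C\delta^\sigma D,\qquad w\le\delta\,M(\chi_G|\nabla f|).
\]
\end{lemma}

We first deduce part (a) from them.

\begin{proof}[Proof of Theorem \ref{t.sharp}(a)]
Let $w_i=\theta_iw$, extended by zero. We have $w\in W^{1,p}(G)$, and $w/\delta\in L^p(G)$ by Lemma \ref{l.hardy}. Hence $\sum_i\|w_i\|^p_{W^{1,p}(\R^n)}<\infty$, and $\sum_iw_i$ converges to $\chi_Gw$ in $W^{1,p}(\R^n)$. By \eqref{e.glue} it suffices to prove
\begin{equation}\label{e.goal}
\sum_i|\nabla w_i|^p_{W^{\sigma,p}(\R^n)}\le CN^p.
\end{equation}
Fix $i$, and write $\rho=\rho_i$, $\theta=\theta_i$, $h=|v|$ and $d_i=\int_{4B_i}D^p$. If $h>\rho$, then Lemma \ref{l.hardy} gives
\begin{equation}\label{e.large}
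\|\Delta_v^2w_i\|_p^p\le C\rho^{(1+\sigma)p}d_i.
\end{equation}

Suppose $h\le\rho$. We have
\[
\Delta_v^2w_i=\theta\,\Delta_v^2w+w\,\Delta_v^2\theta+\sum_\pm\big(\theta(\cdot\pm v)-\theta\big)\big(w(\cdot\pm v)-w\big).
\]
The last two terms vanish outside $3B_i$. By Lemma \ref{l.hardy}, their $L^p$-norms are at most
\[
Ch^2\big(\rho^{-2}\|w\|_{L^p(4B_i)}+\rho^{-1}\|\nabla w\|_{L^p(4B_i)}\big)\le Ch^2\rho^{\sigma-1}d_i^{1/p}.
\]
To treat the first term, let $x\in2B_i$ and $y\in B_i$. Then $B(x,\delta(x))\subset G\cap B(y,107\rho)$. Taking $c=\nabla f(y)$ and using H\"older's inequality, we get $\Theta(x)\le C\rho^\sigma D(y)$ for almost every such $y$. Hence $\Theta^p\le C\rho^{\sigma p-n}d_i$ on $2B_i$. Since $\theta\ge0$, Proposition \ref{p.second} and Lemma \ref{l.distance} now yield
\begin{equation}\label{e.small}
\|(\Delta_v^2w_i)_-\|_p^p\le Ch^p\int_{3B_i}(M\Psi_h)^p+C\big(h^{p+1}\rho^{\sigma p-1}+h^{2p}\rho^{\sigma p-p}\big)d_i.
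\end{equation}

Integrate \eqref{e.large} and \eqref{e.small} against $|v|^{-n-(1+\sigma)p}\,dv$. The terms containing $d_i$ contribute at most $Cd_i$, because $\sigma p<1$. By \eqref{e.besov} and Lemma \ref{l.onesided} with $s=1+\sigma$,
\[
|\nabla w_i|^p_{W^{\sigma,p}(\R^n)}\le C\int_0^\infty\int_{3B_i}(M\Psi_h)^p\,dx\,\frac{dh}{h^{1+\sigma p}}+Cd_i.
\]
Summing over $i$ and using \eqref{e.psi}, we obtain \eqref{e.goal}. The last assertion of (a) follows from \eqref{e.main} and the bound on $W^{1,p}(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.hardy}]
On $\{0<r<\delta(x)\}$ the function $A_rf(x)$ is of class $C^1$, with
\[
\nabla_xA_rf=A_r\nabla f,\qquad\partial_rA_rf(x)=\fint_B\omega\cdot\nabla f(x+r\omega)\,d\omega.
\]
Integrating in $r$ gives the third inequality at Lebesgue points of $f$. As $\int_B\omega\,d\omega=0$, we may subtract $\nabla f(x)$ in the formula for $\partial_rA_rf(x)$. By H\"older's inequality, for almost every $x$,
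\[
|\partial_rA_rf(x)|+|A_r\nabla f(x)-\nabla f(x)|\le2\fint_{B(x,r)}|\nabla f-\nabla f(x)|\le Cr^\sigma D(x).
\]
Integrating in $r$ gives the upper bound in the first inequality. The lower bound holds at Lebesgue points.

For $0<\tau<1$, let $u_\tau(x)=A_{\tau\delta(x)}f(x)-f(x)$. The chain rule and $|\nabla\delta|\le1$ give $|\nabla u_\tau|\le C\delta^\sigma D$ almost everywhere. This bound is inherited by maxima of finitely many $u_\tau$. Such maxima, with $\tau$ rational, increase to $w$. By weak compactness in $W^{1,p}_{\rm loc}(G)$, the bound holds for $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.second}]
We begin with an approximation by affine functions. Let $B'\subset G$ be a ball of radius $h$. Let $P$ be the affine function with $\fint_{B'}P=\fint_{B'}f$ and $\nabla P=\fint_{B'}\nabla f$. Suppose that $z$ is a Lebesgue point of $f$, that $B'\subset B(z,6h)$, and that some open ball $U\subset G$ contains both $z$ and $B'$. Then
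\begin{equation}\label{e.affine}
|f(z)-P(z)|\le C\int_{U\cap B(z,6h)}\frac{|\nabla f(y)-\nabla P|}{|z-y|^{n-1}}\,dy\le Ch\Psi_h(z).
\end{equation}
The first inequality is the potential estimate on convex sets \cite[Lemma 7.16]{GT}, which holds at every Lebesgue point by mollification. The second holds because $B'\subset B(y,12h)$ for every $y\in B(z,6h)$.

Let $\delta(x)\ge16h$ and $0<r<\delta(x)$, and write
\[
\Sigma=h\sum_{j=-1}^1M\Psi_h(x+jv).
\]
We claim that there are radii $0<r_\pm<\delta(x\pm v)$ with
\begin{equation}\label{e.three}
\begin{split}
|A_{r_+}f(x+v)-2A_rf(x)&+A_{r_-}f(x-v)|\\
&\le C\Sigma+C\,\Theta(x)|\Delta_v^2\delta(x)|.
\end{split}
\end{equation}

\smallskip\noindent{\bf Case $r\le\delta(x)/2$.}
Choose $r_\pm=r$. For $\omega\in B$, let $z=x+r\omega$ and $B'=B(z,h)$. Apply \eqref{e.affine} at $z$ and $z\pm v$, with $U=B(x,\delta(x))$. Since $\Delta_v^2P=0$, we have for almost every $\omega$
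\begin{equation}\label{e.f}
|\Delta_v^2f(z)|\le Ch\sum_{j=-1}^1\Psi_h(z+jv).
\end{equation}
Averaging over $\omega$ gives \eqref{e.three}.

\smallskip\noindent{\bf Case $r>\delta(x)/2$.}
Let $\tau=r/\delta(x)$ and choose $r_\pm=\tau\delta(x\pm v)$. Then $r>8h$ and $|r_\pm-r|\le h$. For $\omega\in B$, put
\[
z=x+r\omega,\qquad z_\pm=x\pm v+r_\pm\omega,\qquad B'_\omega=B\big(x+(r-3h)\omega,h\big).
\]
The ball $B'_\omega$ lies in $B(x,r-2h)$, and hence in each of the three balls $B(x,r)$ and $B(x\pm v,r_\pm)$. Its centre is within $5h$ of $z$ and of $z_\pm$. So \eqref{e.affine} applies at all three points with the same affine function $P_\omega$. Moreover,
\[
P_\omega(z_+)-2P_\omega(z)+P_\omega(z_-)=\tau\,\Delta_v^2\delta(x)\;\omega\cdot\nabla P_\omega.
\]
Averaging over $\omega$, we find that the left side of \eqref{e.three} is at most
\[
C\Sigma+|\Delta_v^2\delta(x)|\,\Big|\fint_B\omega\cdot\nabla P_\omega\,d\omega\Big|.
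\]
Any constant vector $c$ may be subtracted from $\nabla P_\omega$ here. Since $r-3h\ge5\delta(x)/16$, Fubini's theorem gives
\[
\fint_B|\nabla P_\omega-c|\,d\omega\le\frac1{|B(x,r-3h)|}\int_{B(x,r)}|\nabla f-c|\le C\fint_{B(x,\delta(x))}|\nabla f-c|.
\]
Taking the infimum over $c$ proves \eqref{e.three}.

\smallskip
Now use $A_{r_\pm}f(x\pm v)\le g(x\pm v)$ in \eqref{e.three} and take the supremum over $r$. This gives the asserted bound for $(\Delta_v^2g(x))_-$. The argument for \eqref{e.f} also applies with $z=x$, so $|\Delta_v^2f(x)|\le C\Sigma$ for almost every $x$ under consideration. As $w=g-f$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}(b)]
After a translation and a dilation, $B(0,8)\subset G$. Choose $\varphi\in C_c^\infty(B)$ with $\varphi(x)=1-|x|^2$ on $B(0,1/2)$ and $0\le\varphi\le3/4$ elsewhere.

We have $M\varphi=\varphi$ on $B(0,1/16)$. Indeed, for $x$ in this ball and $r\le1/4$, concavity gives $A_r\varphi(x)\le\varphi(x)$. For $r>1/4$, at least half of $B(x,r)$ lies outside $B(0,1/8)$, so $A_r\varphi(x)\le1-2^{-7}<\varphi(x)$.

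Fix a nonzero $\psi\ge0$ in $C_c^\infty(\{3<|x|<4\})$, and put
\[
\kappa=\max_{2\le r\le5}A_r\psi(0)>0,\qquad a=\frac{\kappa}{1-2^{-10}},\qquad f=\psi+a\varphi(\cdot/\varepsilon),
\]
where $0<\varepsilon<1$. For $|x|<1$, balls $B(x,r)$ with $r\le2$ miss the support of $\psi$, and $B(x,5)$ contains the support of $f$. Consequently, for $|\xi|<1/16$,
\[
M_Gf(\varepsilon\xi)=\max\{a(1-|\xi|^2),\,k_\varepsilon(\xi)\},\qquad k_\varepsilon(\xi)=\max_{2\le r\le5}A_rf(\varepsilon\xi).
\]
As $f$ is bounded uniformly in $\varepsilon$, the function $k_\varepsilon$ is $C\varepsilon$-Lipschitz and $|k_\varepsilon-\kappa|\le C\varepsilon$. Here $C$ does not depend on $\varepsilon$.

Consider the annulus $1/64<|\xi|<1/16$, and take $\varepsilon$ small. The difference $a(1-|\xi|^2)-k_\varepsilon(\xi)$ is positive on the inner sphere and negative on the outer sphere. It decreases along rays at a rate of at least $a/64$. Its zero set $\Gamma$ is therefore a Lipschitz graph over $S^{n-1}$. The gradient of $M_Gf(\varepsilon\,\cdot)$ has length at least $a/32$ on the inner side of $\Gamma$, and at most $a/64$ on the outer side. The $p$th power of its $W^{\sigma,p}$-seminorm on the annulus thus dominates a positive multiple of the integral of $\dist(\xi,\Gamma)^{-\sigma p}$ over the inner side. This integral diverges when $\sigma p\ge1$.
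\end{proof}

\begin{remark}\label{r.sign}
Part (a) can fail for functions that change sign. Let $G$ be the union of the intervals $I_j=(1/\log(j+3),1/\log(j+2))$, $j\ge1$, and let $f(x)=x+(-1)^j$ on $I_j$. Then $f'=1$, so $f\in W^{1+\sigma,p}(G)$. However, $M_Gf=|f|$ has derivative $(-1)^j$ on $I_j$. Pairs of adjacent intervals show that, for $\sigma p<1$,
\[
|(M_Gf)'|^p_{W^{\sigma,p}(G)}\ge c\sum_j|I_j|^{1-\sigma p}=\infty.
\]
\end{remark}

\section{The proof of Theorem \ref{t.free}}\label{s.free}

In this section constants depend only on $p$. Replacing $f$ by $|f|$ does not increase its seminorm. We may therefore assume that $f$ is a finite, nonnegative Borel function in $W^{s,p}(G)$, extended by zero. Again $g=M_Gf$ and $w=g-f$. Put
\[
F_v(z)=\chi_G(z)\chi_G(z+v)|f(z+v)-f(z)|,
\]
so that
\begin{equation}\label{e.polar}
|f|^p_{W^{s,p}(G)}=\int_{\R^n}\frac{\|F_v\|_p^p}{|v|^{n+sp}}\,dv=\alpha_n\int_0^\infty\fint_{S^{n-1}}\|F_{he}\|_p^p\,de\,\frac{dh}{h^{1+sp}}.
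\end{equation}
The effect of shrinking the radius by $h$ is measured by
\[
R_h(x)=\sup_{0<r<\delta(x)}\big|A_rf(x)-A_{(r-h)_+}f(x)\big|,\qquad x\in G.
\]
For $h\ge\delta(x)$ this quantity does not depend on $h$, and it dominates $w(x)$.

\begin{proposition}\label{p.radial}
We have
\[
\alpha_n\int_G\int_0^\infty R_h(x)^p\,\frac{dh}{h^{1+sp}}\,dx\le\frac Cs\,|f|^p_{W^{s,p}(G)}.
\]
\end{proposition}

The theorem follows quickly from this proposition.

\begin{proof}[Proof of Theorem \ref{t.free}]
Let $x$ and $y=x+v$ lie in $G$, and let $h=|v|$. For $0<r<\delta(x)$, put $r'=(r-h)_+$. If $r'>0$, then $B(x,r')$ and $B(y,r')$ lie in $G$, and $r'<\delta(y)$. Hence $A_{r'}f(x)\le g(y)+MF_v(x)$. If $r'=0$, the same holds for almost every pair $(x,y)$, since $f\le g$ and $F_v\le MF_v$ almost everywhere. Thus
\[
g(x)-g(y)\le R_h(x)+MF_v(x)
\]
for almost every $(x,y)\in G\times G$. By symmetry in $x$ and $y$,
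\[
|g|^p_{W^{s,p}(G)}\le2^p\alpha_n\int_G\int_0^\infty R_h(x)^p\,\frac{dh}{h^{1+sp}}\,dx+2^p\int_{\R^n}\frac{\|MF_v\|_p^p}{|v|^{n+sp}}\,dv.
\]
Proposition \ref{p.radial}, the dimension-free bound for $M$ and \eqref{e.polar} give the required estimate for $g$. It then holds for $|w|_{W^{s,p}(G)}$ as well.

Since $w(x)\le R_h(x)$ for $h\ge\delta(x)$, Proposition \ref{p.radial} also gives
\begin{equation}\label{e.hardyfree}
\alpha_n\int_G\frac{w^p}{\delta^{sp}}\,dx\le C\,|f|^p_{W^{s,p}(G)}.
\end{equation}
The pairs with one point outside $G$ contribute at most $2\alpha_n(sp)^{-1}\int_Gw^p\delta^{-sp}$ to $|\chi_Gw|^p_{W^{s,p}(\R^n)}$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.radial}]
Fix an integer $k_p\ge3$ with $p>k_p/(k_p-1)$, and let $k=\min\{n,k_p\}$. Let $V$ be a uniformly distributed $k$-dimensional subspace of $\R^n$, and write $\E$ for the average over $V$. Let $\nu_V$ be the probability measure on $V\cap B$ whose density is proportional to $|\omega|^{n-k}$. The measure $\E\nu_V$ is rotation invariant and gives mass $t^n$ to $B(0,t)$ for $0<t\le1$. So it is the normalized Lebesgue measure on $B$. Define
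\[
M_V\phi(x)=\sup_{r\ge0}\int|\phi(x+r\omega)|\,d\nu_V(\omega).
\]
If $k<n$, then $M_V\phi$ is dominated by the larger of $|\phi|$ and the spherical maximal function of $\phi$ along the planes parallel to $V$. If $k=n$, then $M_V\phi=\max\{|\phi|,M\phi\}$. In both cases $\|M_V\phi\|_p\le C\|\phi\|_p$. Put
\[
\Phi_{V,h}(z)=\fint_{V\cap B(0,2h)}F_v(z)\,dv,\qquad T_h=\E\,M_V\Phi_{V,h},
\]
where the first average is $k$-dimensional. Measurability is checked by restricting the suprema to rational radii.

\smallskip\noindent{\bf A pointwise estimate.}
We claim that
\begin{equation}\label{e.RT}
\max\{R_h(x),R_{2h}(x)\}\le2^{k+1}T_h(x)\qquad\text{if }0<h\le\delta(x).
\end{equation}
Let $0\le r'\le r<\delta(x)$ with $r-r'\le2h$, and let $\omega\in V\cap B$. The $k$-dimensional ball
\[
B'=x+(r-h)_+\omega+(V\cap B(0,h))
\]
lies in $B(x,\max\{r,h\})\subset G$. Each of its points is within $2h$ of both $x+r\omega$ and $x+r'\omega$. Insert $f(y)$, $y\in B'$, and average over $B'$. This gives
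\[
|f(x+r\omega)-f(x+r'\omega)|\le2^k\big(\Phi_{V,h}(x+r\omega)+\Phi_{V,h}(x+r'\omega)\big).
\]
Integrating against $\nu_V$ and averaging over $V$, we obtain
\[
|A_rf(x)-A_{r'}f(x)|\le2^{k+1}T_h(x),
\]
which proves \eqref{e.RT}.

\smallskip\noindent{\bf Integration.}
For $\delta(x)/2<h<\delta(x)$ we have $R_{\delta(x)}(x)=R_{2h}(x)$. So \eqref{e.RT} implies
\[
\int_{\delta(x)}^\infty R_h(x)^p\,\frac{dh}{h^{1+sp}}=\frac{R_{\delta(x)}(x)^p}{sp\,\delta(x)^{sp}}\le\frac Cs\int_{\delta(x)/2}^{\delta(x)}T_h(x)^p\,\frac{dh}{h^{1+sp}}.
\]
For $h\le\delta(x)$ we use \eqref{e.RT} directly. Hence
\[
\int_G\int_0^\infty R_h(x)^p\,\frac{dh}{h^{1+sp}}\,dx\le\frac Cs\int_0^\infty\|T_h\|_p^p\,\frac{dh}{h^{1+sp}}.
\]
A uniformly distributed direction in $V$ is uniformly distributed on $S^{n-1}$. By Jensen's inequality and the bound for $M_V$,
\[
\|T_h\|_p^p\le C\,\E\|\Phi_{V,h}\|_p^p\le C\int_0^1kt^{k-1}\fint_{S^{n-1}}\|F_{2the}\|_p^p\,de\,dt.
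\]
Now integrate against $h^{-1-sp}\,dh$. The substitution $h'=2th$ produces the factor $(2t)^{sp}\le2^p$, and \eqref{e.polar} completes the proof.
\end{proof}

\section{Application to boundary values and Hardy inequalities}\label{s.boundary}

On an irregular open set, zero boundary values can be defined in several inequivalent ways. The next theorem shows that none of the usual definitions distinguishes $f$ from $M_Gf$.

\begin{theorem}\label{t.boundary}
Let $\emptyset\ne G\subsetneq\R^n$ be open, $1<p<\infty$ and $0<s<1+1/p$, $s\ne1$. Let $f\in W^{s,p}(G)$ be nonnegative. Then $\chi_G(M_Gf-f)$ lies in the closure of $C_c^\infty(G)$ in $W^{s,p}(\R^n)$, and
\begin{equation}\label{e.hardy}
\int_G\frac{(M_Gf-f)^p}{\delta^{sp}}\,dx\le
\begin{cases}
C(p)\,\alpha_n^{-1}|f|^p_{W^{s,p}(G)}&\text{if }s<1,\\[2pt]
C(n,p,s)\,|\nabla f|^p_{W^{s-1,p}(G)}&\text{if }s>1.
\end{cases}
\end{equation}
Consequently, each of the following conditions holds for $u=f$ if and only if it holds for $u=M_Gf$:
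\begin{itemize}
\item[(A)] $u$ lies in the closure of $C_c^\infty(G)$ in $W^{s,p}(G)$;
\item[(B)] the zero extension of $u$ belongs to $W^{s,p}(\R^n)$;
\item[(C)] $u/\delta^s\in L^p(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
Inequality \eqref{e.hardy} is \eqref{e.hardyfree} when $s<1$, and it follows from Lemma \ref{l.hardy} when $s>1$.

Let $w=M_Gf-f$ and $w_i=\theta_iw$. We claim that
\begin{equation}\label{e.sum}
\sum_i\|w_i\|^p_{W^{s,p}(\R^n)}<\infty.
\end{equation}
For $s>1$ this was shown in the proof of Theorem \ref{t.sharp}(a). Let $s<1$. For $x,y\in4B_i$,
\[
|w_i(x)-w_i(y)|\le|w(x)-w(y)|+C(n)\rho_i^{-1}|x-y|\,w(y).
\]
Every other pair that contributes to the seminorm of $w_i$ has one point in $2B_i$ and satisfies $|x-y|\ge2\rho_i$. Therefore
\[
|w_i|^p_{W^{s,p}(\R^n)}\le C(n,p,s)\bigg(|w|^p_{W^{s,p}(4B_i)}+\int_{4B_i}\frac{w^p}{\delta^{sp}}\,dx\bigg).
\]
Summing over $i$, and using Theorem \ref{t.free}, \eqref{e.hardy} and $w\in L^p(G)$, we get \eqref{e.sum}.

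By \eqref{e.glue} and \eqref{e.sum}, the series $\sum_iw_i$ converges to $\chi_Gw$ in $W^{s,p}(\R^n)$. Its partial sums have compact support in $G$, so their mollifications approximate them from within $C_c^\infty(G)$. This proves the first assertion. In particular $w$ satisfies (A), (B) and (C). Each of these conditions defines a linear space, and the equivalences follow.
\end{proof}

\end{document}
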